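\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\PReg}{\tilde{\mathcal{R}}}
\newcommand{\eps}{\varepsilon}

\title{Contextual Search in Principal-Agent Games:\\ A Short Proof of the Curse of Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we revisit the theorem of \citet{FMPW} that the optimal \emph{pessimistic Stackelberg regret} of contextual search in principal-agent games is $T^{1-\Theta(1/d)}$, where $T$ is the horizon and $d$ is the dimension. We give a short, self-contained proof that treats hidden costs and hidden rewards together. The upper bound follows from adding two incentive constraints and comparing the volumes of disjoint caps. The lower bound of $\Omega(T^{1-1/d})$ follows from one fixed instance that defeats every algorithm.

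The simpler argument is also sharper. It gives regret at most $8\,T^{1-1/(d+1)}$ in both settings, where the earlier exponents were $1-\frac1{2d+1}$ and $1-\frac1{2d}$, and it does not need costs to be bounded away from zero. We also recover the lower bounds of Feng et al.\ on the \emph{classic Stackelberg regret}.
\end{abstract}

\section{Introduction}

In \emph{contextual pricing}, a seller learns a linear valuation from nothing more than buyers' yes-or-no answers to her prices. This feedback turns out to be nearly as good as knowing the valuation: regret $O(d\log\log T+d\log d)$ is attainable against arbitrary contexts \citep{LLS}.

\citet{FMPW} showed that the picture changes once the other party has more than two options. In their model, a principal offers each arriving agent a share of the reward, and the agent picks his favorite action from a list. Either the costs or the rewards of the actions are linear in a hidden vector. The \emph{pessimistic Stackelberg regret} compares the principal, round by round, with the best utility available under any hidden vector that the feedback has not yet refuted. Their main theorem is that the optimal such regret is $T^{1-\Theta(1/d)}$ in both settings. The obstacle is \emph{degeneracy}: an action that no contract induces reveals very little about itself.

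The original proof has four parts. The two upper bounds use different algorithms and a potential built from all $d$ intrinsic volumes. The two lower bounds use adaptive adversaries that work through spherical codes on shrinking spheres. We know of no other proof, which leads to the following question:
\begin{quote}
\emph{Is there one elementary explanation of the rate $T^{1-\Theta(1/d)}$ that covers both hidden costs and hidden rewards?}
\end{quote}

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
& \multicolumn{2}{c}{\bf Pessimistic regret} & {\bf Classic regret}\\
& upper bound & lower bound & lower bound\\
\midrule
Feng et al., cost context & $O(d^{1/4}T^{1-\frac1{2d+1}})$ & $\Omega(T^{1-\frac1d})$ & $\Omega(T^{\frac12-\frac1{2d}})$\\[2pt]
Feng et al., reward context & $O(d^{1/4}T^{1-\frac1{2d}}+d)$ & $\Omega(T^{1-\frac1d})$ & $\Omega(T^{\frac12-\frac1{2d}})$\\
\midrule
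This paper, both settings & $8\,T^{1-\frac1{d+1}}$ & $\Omega(T^{1-\frac1d})$ & $\Omega(T^{\frac12-\frac1{2d}})$\\
& [Thm.~\ref{thm:upper}] & [Thm.~\ref{thm:lower}] & [Thm.~\ref{thm:classic}]\\
\bottomrule
\end{tabular}
\caption{The bounds of \citet{FMPW} and those proved here. The upper bound in the second row assumes that non-trivial actions cost at least a positive constant. Our constants are absolute.}
\label{tab:bounds}
\end{table}

\subsection{Our Contributions and Techniques}

We answer this question with four short lemmas, two about geometry and two about incentives. They use nothing beyond Euclidean volume and H\"older's inequality. Table~\ref{tab:bounds} lists the resulting bounds.

\xhdr{One algorithm for both settings.}
For hidden costs, Feng et al.\ take the most optimistic surviving hypothesis and add a small margin to its optimal contract. We show that this rule handles hidden rewards as well. Adding the agent's incentive constraint under the optimistic hypothesis to his constraint under a hypothesis that survives the round gives a single inequality, valid in both settings (Lemma~\ref{lem:cut}). It says that any regret above the margin separates the optimistic hypothesis from all survivors by a proportional amount. This replaces their second algorithm, with its non-degenerating contracts, cost gaps and four-case analysis.

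\xhdr{Disjoint caps in place of intrinsic volumes.}
To add up these separations, draw a unit ball around each optimistic hypothesis. If a center is separated from all later centers by $\eps$, then its ball has a cap of height $\eps$ that no later ball meets. These caps are disjoint and lie in a ball of radius $2$, which bounds their total volume (Lemma~\ref{lem:caps}). A cap has volume of order $\eps^{(d+1)/2}$, whereas the earlier potential is only shown to drop by order $\eps^d$. This accounts for the better exponent.

\xhdr{A fixed instance in place of adaptive adversaries.}
We write down a list of hypotheses, each separated from all later ones by a hyperplane (Lemma~\ref{lem:list}). The last one is the truth. Round $t$ contains an action that is profitable under hypothesis $t$ and degenerate under every later one (Lemma~\ref{lem:game}). Hence hypothesis $t$ cannot be refuted before round $t$, and in that round it inflates the benchmark. The instance does not depend on the algorithm, so there is no adversary whose consistency has to be tracked.

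\subsection{Related Work}

\xhdr{Learning in principal-agent games.}
The closest work is \citet{FMPW}. We take from it the model, the padded optimistic contract, and the design of a four-action game in which a known action hides an unknown one. Our list of hypotheses is a static counterpart of their layers of spherical codes, and Appendix~\ref{apx:classic} follows their dichotomy over stretches of $\sqrt T$ rounds. Adding two incentive constraints to show that a slightly more generous contract is robust is a familiar step in contract theory; see \citet{DRT} and \citet{Zhu}. Lemma~\ref{lem:cut} applies this step across two hidden vectors.

\xhdr{Contextual search and its geometry.}
The double-logarithmic rate for pricing goes back to \citet{KL}, and intrinsic volumes were brought to contextual search by \citet{LS}. \citet{LLS} simplified that analysis by measuring the ordinary volume of the hypothesis set enlarged by a ball. Our unit balls are a use of their idea at a single scale. The estimate for the volume of a cap is classical; the same exponent appears, for instance, in H\"older bounds for the Hausdorff distance \citep{Ait}. Lifting points to a paraboloid is a standard device of computational geometry \citep{ES}. Hiding many alternatives in separate caps is also how \citet{DYM} and \citet{LKFS} bound the eluder dimension of a ReLU from below.

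\section{Preliminaries}

In this section, we recall the model of \citet{FMPW} and prove the two geometric lemmas. We write $\B_d$ for the closed Euclidean unit ball of $\mathbb R^d$.

\subsection{The Contextual Principal-Agent Game}

A game has a finite set of actions. Action $a$ has a reward $r^{(a)}\in[0,1]$ and a cost $c^{(a)}\ge0$, and both are zero for a distinguished \emph{trivial} action. A (linear) \emph{contract} is a number $x\in[0,1]$. A \emph{best response} to $x$ is any action maximizing the agent's utility $xr^{(a)}-c^{(a)}$. The agent takes a best response $a$, and the principal earns $(1-x)r^{(a)}$. Ties go to the larger reward, which favors the principal, and then follow a fixed order.

\xhdr{Contexts and feedback.}
There is a hidden vector $\hat\theta\in\B_d$. In each round $t\in[T]$, a possibly adaptive adversary presents a game in which every action $a$ carries a visible context $\mu_t^{(a)}\in\B_d$.
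\begin{itemize}
\item In the \emph{cost-context setting}, rewards are visible and the cost of $a$ is $\ip{\mu_t^{(a)},\hat\theta}\ge0$.
\item In the \emph{reward-context setting}, costs are visible and the reward of $a$ is $\ip{\mu_t^{(a)},\hat\theta}\ge 0$.
\end{itemize}
The principal proposes $x_t$. Her \emph{feedback} is the agent's action $a_t$ together with its reward. For $\theta\in\B_d$, the phrase ``under $\theta$'' means that $\theta$ replaces $\hat\theta$ in these formulas. Rewards are at most $1$ under every $\theta\in\B_d$.

\xhdr{Benchmarks and regret.}
Let $\Pi_t(x\mid\theta)$ be the principal's utility from contract $x$ in round $t$ under $\theta$. The \emph{hypothesis set} $\hat\Theta_t$ consists of the $\theta\in\B_d$ under which $x_1,\dots,x_{t-1}$ produce the feedback that was observed. The \emph{classic} and \emph{pessimistic Stackelberg regrets} are
\[
\Reg\triangleq\sum_{t=1}^T\Big(\sup_{x}\Pi_t(x\mid\hat\theta)-\Pi_t(x_t\mid\hat\theta)\Big),
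\qquad
\PReg\triangleq\sum_{t=1}^T\Big(\sup_{\theta\in\hat\Theta_t}\sup_{x}\Pi_t(x\mid\theta)-\Pi_t(x_t\mid\hat\theta)\Big).
\]
Since $\hat\theta\in\hat\Theta_t$, we have $\Reg\le\PReg\le T$.

\subsection{Geometric Tools for Regret Analysis}

Both lemmas concern sequences in which each point is separated from all later points. The first limits such sequences, and the second constructs a long one.

\begin{lemma}[Disjoint caps]\label{lem:caps}
Let $z_1,\dots,z_k\in\B_d$, let $u_1,\dots,u_k$ be unit vectors, and let $\eps_1,\dots,\eps_k\in(0,2]$. If $\ip{u_i,z_i-z_j}\ge\eps_i$ whenever $i<j$, then
\[
\sum\nolimits_{i}\eps_i\le 8\,k^{1-\frac2{d+1}}.
\]
\end{lemma}
\begin{proof}
Consider the caps $C_i\triangleq\{p\in z_i+\B_d:\ip{u_i,p-z_i}>1-\eps_i\}\subseteq2\B_d$. They are pairwise disjoint, because for $j>i$ every $p\in z_j+\B_d$ satisfies
\[
\ip{u_i,p-z_i}=\ip{u_i,p-z_j}-\ip{u_i,z_i-z_j}\le1-\eps_i.
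\]
Put $h_i\triangleq\eps_i/2\le1$, and use orthonormal coordinates $(\alpha,q)\in\mathbb R\times\mathbb R^{d-1}$ with origin $z_i$ and first axis $u_i$. The affine map $(\alpha,q)\mapsto(1-h_i+h_i\alpha,\sqrt{h_i}\,q)$ sends the open unit ball into $C_i$. Indeed, the first coordinate of an image point exceeds $1-2h_i$, and by convexity of the square,
\[
(1-h_i+h_i\alpha)^2+h_i\|q\|^2\le(1-h_i)+h_i\alpha^2+h_i\|q\|^2\le1.
\]
The map has determinant $h_i^{(d+1)/2}$, so comparing volumes gives $\sum_ih_i^{(d+1)/2}\le2^d$. By H\"older's inequality, $\sum_ih_i\le(2^d)^{\frac2{d+1}}k^{1-\frac2{d+1}}\le4k^{1-\frac2{d+1}}$.
\end{proof}

\begin{lemma}[Stacked paraboloids]\label{lem:list}
For integers $d\ge2$ and $m\ge1$, there are $N\ge m^d$ and vectors $\theta_1,\dots,\theta_N,w_1,\dots,w_N\in\B_d$ such that every $\theta_t$ has first coordinate $\frac13$, and
\[
\ip{w_s,\theta_s}=0\quad\text{for all }s,\qquad\ip{w_s,\theta_t}\ge\frac1{9m^2}\quad\text{for all }s<t.
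\]
\end{lemma}
\begin{proof}
Let $P\subseteq\B_{d-2}$ be a maximal set with pairwise distances at least $1/m$ (a single point if $d=2$). The balls of radius $1/m$ around its points cover $\B_{d-2}$, so $|P|\ge m^{d-2}$. List the $N\ge m^d$ pairs $(p_t,h_t)\in P\times\{\frac1{m^2},\frac2{m^2},\dots,1\}$ in non-decreasing order of $h_t$, and set
\[
\theta_t\triangleq\tfrac13\big(1,\;p_t,\;\|p_t\|^2+h_t\big),\qquad
w_s\triangleq\tfrac13\big(\|p_s\|^2-h_s,\;-2p_s,\;1\big).
\]
These vectors have norm at most $\sqrt6/3$, and
\[
9\ip{w_s,\theta_t}=\|p_t-p_s\|^2+(h_t-h_s).
\]
This vanishes for $s=t$. For $s<t$, both terms are non-negative and one of them is at least $1/m^2$.
\end{proof}

\section{Principal-Agent Games with Cost or Reward Context}

In this section, we prove the main theorem. Section~\ref{sec:upper} gives the upper bound and Section~\ref{sec:lower} gives the lower bound.

\subsection{Upper Bound for Both Contexts}\label{sec:upper}

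\begin{theorem}\label{thm:upper}
Let $L\triangleq2$ for cost contexts and $L\triangleq\frac12$ for reward contexts. For all $d,T\ge1$, Algorithm~\ref{alg} with $\Delta=\sqrt{8L}\,T^{-1/(d+1)}$ satisfies
\[
\Reg\le\PReg\le2\sqrt{8L}\;T^{1-\frac1{d+1}}.
\]
The leading constant is thus $8$ for cost contexts and $4$ for reward contexts.
\end{theorem}

We first describe the algorithm, then relate its regret in one round to a separation, and finally sum over rounds.

\xhdr{Algorithm.}
The algorithm keeps a set $\Theta_t$ of the vectors that explain the feedback under some way of breaking ties. These sets are compact and decreasing, and $\hat\theta\in\hat\Theta_t\subseteq\Theta_t$. The maximum in line~\ref{line:opt} is attained, since being a best response is a closed condition and there are finitely many actions.

\begin{algorithm}[ht]
\caption{\textsc{Padded Optimism}}\label{alg}
\KwData{$\Delta>0$}
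$\Theta_1\gets\B_d$\;
\For{$t=1,\dots,T$}{
Choose $\bar\theta_t\in\Theta_t$, $y_t\in[0,1]$, and a best response $b_t$ to $y_t$ under $\bar\theta_t$, so as to maximize $V_t\triangleq(1-y_t)\cdot(\text{reward of $b_t$ under $\bar\theta_t$})$\;\label{line:opt}
Propose $x_t=\min\{y_t+\Delta,1\}$, and observe $a_t$ and its reward\;
$\Theta_{t+1}\gets\{\theta\in\Theta_t:$ under $\theta$, $a_t$ is a best response to $x_t$ and has the observed reward$\}$\;
}
\end{algorithm}

Let $\rho_t\triangleq V_t-\Pi_t(x_t\mid\hat\theta)$. Since $\hat\Theta_t\subseteq\Theta_t$, we have $\PReg\le\sum_t\rho_t$.

\begin{lemma}[Regret forces separation]\label{lem:cut}
If $\rho_t>\Delta$, then there is a unit vector $u_t$ such that
\[
\ip{u_t,\bar\theta_t-\theta}\ge\eps_t\triangleq\frac{\Delta(\rho_t-\Delta)}{L}\qquad\text{for all }\theta\in\Theta_{t+1}.
\]
\end{lemma}
\begin{proof}
We drop the subscript $t$. Since $\Delta<\rho\le V\le1-y$, the proposed contract is $x=y+\Delta$. Fix $\theta\in\Theta_{t+1}$. Write $r,c$ for rewards and costs under $\theta$, and $\bar r,\bar c$ for those under $\bar\theta$. The observed reward equals $r^{(a)}$, so
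\begin{equation}\label{eq:regret}
\rho=(1-y)\bar r^{(b)}-(1-x)r^{(a)}\le\Delta+(1-x)\big(\bar r^{(b)}-r^{(a)}\big).
\end{equation}
The two best-response conditions give
\[
y\bar r^{(a)}-\bar c^{(a)}\le y\bar r^{(b)}-\bar c^{(b)},\qquad xr^{(b)}-c^{(b)}\le xr^{(a)}-c^{(a)}.
\]
Adding them and rearranging with $\Delta=x-y$, we obtain
\begin{equation}\label{eq:sum}
\Delta\big(\bar r^{(b)}-r^{(a)}\big)\le x\big(\bar r^{(b)}-r^{(b)}\big)-y\big(\bar r^{(a)}-r^{(a)}\big)+\big(\bar c^{(a)}-c^{(a)}\big)-\big(\bar c^{(b)}-c^{(b)}\big).
\end{equation}
The right-hand side is $\ip{v,\bar\theta-\theta}$, where $v=\mu^{(a)}-\mu^{(b)}$ for cost contexts and $v=x\mu^{(b)}-y\mu^{(a)}$ for reward contexts. Hence \eqref{eq:regret} and \eqref{eq:sum} yield
\[
0<\Delta(\rho-\Delta)\le(1-x)\ip{v,\bar\theta-\theta}.
\]
The vector $v$ does not depend on $\theta$, and it is non-zero because we may take $\theta=\hat\theta$. Finally, $(1-x)\|v\|$ is at most $2$ for cost contexts and at most $2x(1-x)\le\frac12$ for reward contexts. So $u=v/\|v\|$ works.
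\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Let $S$ be the set of rounds with $\rho_t>\Delta$. For $t\in S$, the set $\Theta_{t+1}$ contains $\hat\theta$, so $\eps_t\le2$ by Lemma~\ref{lem:cut}. It also contains every $\bar\theta_{t'}$ with $t'>t$. Thus Lemma~\ref{lem:caps} applies to the sequence $(\bar\theta_t,u_t,\eps_t)_{t\in S}$, and
\[
\PReg\le\sum_{t=1}^T\rho_t\le\Delta T+\frac L\Delta\sum_{t\in S}\eps_t\le\Delta T+\frac{8L}\Delta\,T^{1-\frac2{d+1}}=2\sqrt{8L}\;T^{1-\frac1{d+1}}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:upper} gives the regret bounds of \citet[Theorems~4.1 and~5.1]{FMPW} for every $d$ and $T$, constants included. For cost contexts, the geometric mean of our bound and $\PReg\le T$, with weight $\frac{d+1}{2d+1}\le\frac23$ on the former, is at most $4T^{1-1/(2d+1)}$; their coefficient exceeds $5$. For reward contexts, our bound is at most $4T^{1-1/(2d)}$; their coefficient is at least $\sqrt{6\pi/\underline C}>4$, where $\underline C\le1$ is their lower bound on non-trivial costs. (If $\underline C>1$, only the trivial action is ever taken.)
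\end{remark}

\subsection{Lower Bound for Both Contexts}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $T\ge1$. In each of the two settings, there is a fixed instance with four actions per round, and non-trivial costs at least $\frac19$, on which every sequence of contracts has\footnote{For $d=1$, the lower bounds in Table~\ref{tab:bounds} read $\Omega(1)$, and one round with one non-trivial action suffices. Let the action have reward $1$ and hidden cost $\frac14$ or $\frac12$, or cost $\frac14$ and hidden reward $1$ or $\frac12$. A contract $x\ge\frac12$ loses at least $\frac14$ under the first value, and a contract $x<\frac12$ loses at least $\frac14$ under the second.}
\[
\PReg\ge\tfrac1{324}\,T^{1-\frac1d}.
\]
\end{theorem}

We first define one game for each vector of Lemma~\ref{lem:list}, then compute the agent's responses, and finally play the games in order.

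\xhdr{Instance.}
Fix $m\ge1$, take $\theta_t$ and $w_s$ from Lemma~\ref{lem:list}, and let $\delta\triangleq\frac1{18m}$. We write contracts as $x=\frac12+z$ and measure rewards, costs and utilities \emph{in units of $\frac19$}. Start from the following four actions.
\begin{center}
\begin{tabular}{clll}
\toprule
action & reward & cost & agent's utility\\
\midrule
$\blacklozenge$ & $0$ & $0$ & $0$\\
$\clubsuit$ & $2$ & $1$ & $2z$\\
$\spadesuit$ & $2+8\delta$ & $1+4\delta+24\delta^2$ & $2z+8\delta(z-3\delta)$\\
$\heartsuit$ & $2+8\delta$ & $1+4\delta+8\delta^2$ & $2z+8\delta(z-\delta)$\\
\bottomrule
\end{tabular}
\end{center}
The game $G_s$ imposes a \emph{penalty} of $\ip{w_s,\theta}$ units on $\heartsuit$. The penalty is added to the cost in the cost-context setting and subtracted from the reward in the reward-context setting. Formally, an entry $\alpha$ of the hidden column gets the context $\frac\alpha3e_1$, which evaluates to $\frac\alpha9$ under every $\theta_t$. We then add $\frac19w_s$ to the cost context of $\heartsuit$, or subtract it from the reward context of $\heartsuit$.

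All entries are below $\frac52$, so all contexts have norm at most $\frac56+\frac19<1$. The penalty is $0$ under $\theta_s$ and lies in $[36\delta^2,1]$ under $\theta_t$ for $t>s$. Therefore, under any $\theta_t$ with $t\ge s$, the non-trivial rewards and costs of $G_s$ lie between $1$ and $9$ units, and $G_s$ is a legal game.

\begin{lemma}[Responses in $G_s$]\label{lem:game}
In both settings, the following hold.
\begin{enumerate}
\item[(i)] Under $\theta_t$ with $t>s$, the agent takes $\blacklozenge$ if $z<0$, takes $\clubsuit$ if $0\le z<3\delta$, and takes $\spadesuit$ if $z\ge3\delta$. In particular, the feedback is the same for all $t>s$. The principal's utility has maximum $1$, and is at most $1-2\delta$ when $z\ge\delta$.
\item[(ii)] Under $\theta_s$, the agent acts as in (i) if $z<\delta$, and takes $\heartsuit$ if $z\ge\delta$. The principal's utility at $z=\delta$ is at least $1+\delta$.
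\end{enumerate}
\end{lemma}
\begin{proof}
If $z<0$, every non-trivial action has negative utility. Suppose $z\ge0$, so that $x\ge\frac12$. In case (i), the penalty lowers the agent's utility from $\heartsuit$ by at least $\frac12\cdot36\delta^2$ in either setting. This exceeds the lead of $16\delta^2$ that $\heartsuit$ has over $\spadesuit$ in the table, so $\heartsuit$ is never taken. In case (ii), there is no penalty and $\spadesuit$ is never taken. The responses can now be read off the last column.

The principal earns $1-2z$ from $\clubsuit$, and at most $(\frac12-3\delta)(2+8\delta)\le1-2\delta$ from $\spadesuit$. In case (ii), at $z=\delta$ she earns $(\frac12-\delta)(2+8\delta)=1+2\delta-8\delta^2\ge1+\delta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Take $m=\lfloor T^{1/d}\rfloor+1\le2T^{1/d}$, so that $N\ge T+1$. Let $\hat\theta=\theta_{T+1}$, and present $G_t$ in round $t$. By Lemma~\ref{lem:game}(i), $\theta_t$ and $\hat\theta$ give the same feedback to every contract in every round $s<t$. Hence $\theta_t\in\hat\Theta_t$. The benchmark in round $t$ is then at least $1+\delta$ units by (ii), while the principal earns at most $1$ unit by (i). Summing over rounds,
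\[
\PReg\ge\frac{\delta T}9=\frac T{162m}\ge\frac1{324}\,T^{1-\frac1d}.\qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}

Theorems~\ref{thm:upper} and~\ref{thm:lower} place the optimal pessimistic regret between $\frac1{324}T^{1-1/d}$ and $8T^{1-1/(d+1)}$ in both settings. We leave two questions open.

\xhdr{The exact exponent.}
The remaining gap is one dimension, which the lower bound spends on a constant coordinate. Suppose each cost may include a visible additive offset. Theorem~\ref{thm:upper} is unaffected, since offsets cancel in \eqref{eq:sum}. The instance of Theorem~\ref{thm:lower} in dimension $d+1$ becomes $d$-dimensional once its first coordinate is moved into the offsets. The optimal regret of this variant is therefore $\Theta(T^{1-1/(d+1)})$. Without offsets, we do not know the exact exponent.

\xhdr{Classic Stackelberg regret.}
Our upper bound applies to the classic regret too, but it is far from the lower bound in Appendix~\ref{apx:classic}. The question of Feng et al.\ about the optimal classic regret is not settled here.

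\appendix

\section{Lower Bounds on the Classic Stackelberg Regret}\label{apx:classic}

This appendix is not needed for the main theorem. It recovers the remaining lower bounds of \citet[Theorems~3.2, B.1 and~B.7]{FMPW}, using instances that are fixed before play begins.

\begin{theorem}\label{thm:classic}
For every possibly randomized algorithm, the following hold.
\begin{enumerate}
\item[(i)] For $d\ge2$, in either setting, some four-action instance gives $\mathbb E[\Reg]\ge\frac1{1296}T^{\frac12-\frac1{2d}}$.
\item[(ii)] For $d=2$ and cost contexts, some three-action instance gives $\mathbb E[\Reg]>\frac1{32}T^{\frac14}$.
\end{enumerate}
\end{theorem}

Both parts come from one lemma. Let $n\triangleq\lfloor\sqrt T\rfloor\ge\sqrt T/2$. Consider any games $G_1,\dots,G_n$ and vectors $\theta_1,\dots,\theta_{n+1}\in\B_d$ such that $G_s$ is legal under $\theta_t$ whenever $t\ge s$. A contract in $G_s$ \emph{exposes} an index $t\in\{s,\dots,n\}$ if its feedback under $\theta_t$ differs from its feedback under $\theta_{n+1}$.

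\begin{lemma}\label{lem:blocks}
Let $\gamma>0$, and suppose that in every game $G_s$:
\begin{enumerate}
\item[(a)] a contract that exposes $k$ indices has regret at least $k\gamma$ under $\theta_{n+1}$;
\item[(b)] a contract that does not expose $s$ has regret at least $\gamma$ under $\theta_s$.
\end{enumerate}
Then every algorithm has $\mathbb E[\Reg]\ge\gamma n/2$ on some fixed instance made of these games.
\end{lemma}
\begin{proof}
For $t\in[n+1]$, let instance $I_t$ have hidden vector $\theta_t$. It presents each of $G_1,\dots,G_{\min\{t,n\}}$ for a block of $n$ rounds, and then repeats its last game until round $T$. Run the algorithm on $I_{n+1}$, and for $t\in[n]$ let $p_t$ be the probability that $t$ is exposed during the first $t$ blocks. No round has negative regret, so by (a) the expected regret on $I_{n+1}$ is at least $\gamma\sum_tp_t$. We are done unless some $p_t<\frac12$.

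For such a $t$, run the algorithm on $I_t$ with the same random bits. With probability $1-p_t>\frac12$, the index $t$ is not exposed in the first $t$ blocks of $I_{n+1}$, and then the two runs coincide throughout those blocks. By (b), block $t$ then contributes regret at least $\gamma n$ on $I_t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:classic}]
(i) Use the games and vectors of Section~\ref{sec:lower} with $m=\lfloor n^{1/d}\rfloor+1$. By Lemma~\ref{lem:game}, a contract in $G_s$ exposes only $s$ if $z\ge\delta$, and exposes nothing otherwise. The same lemma gives (a) and (b) with $\gamma=\delta/9\ge n^{-1/d}/324$. Thus $\mathbb E[\Reg]\ge n^{1-1/d}/648\ge T^{\frac12-\frac1{2d}}/1296$.

(ii) Let $\delta=\frac1{4\sqrt n}$ and $\theta_t=(\frac12,\frac t{4n})$. Besides the trivial action, let $G_s$ have an action $\clubsuit$ with reward $1-2\delta$ and context $0$, and an action $\heartsuit$ with reward $1$ and context $(\frac{1-s}{4n},\frac12)$. All these vectors lie in $\B_2$. Under $\theta_t$ with $t\ge s$, the cost of $\heartsuit$ is $2\delta^2(t-s+1)>0$. So the agent takes $\heartsuit$ if $x\ge(t-s+1)\delta$, and takes $\clubsuit$ otherwise.

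If $x$ exposes $k\ge1$ indices, then the agent takes $\clubsuit$ under $\theta_{n+1}$ and takes $\heartsuit$ under $k$ of the vectors $\theta_s,\dots,\theta_n$. Hence $x\ge k\delta$, and under $\theta_{n+1}$ the principal loses $x(1-2\delta)\ge k\delta/2$ relative to the contract $0$. If $x$ does not expose $s$, then either $x<\delta$ or $x\ge(n+2-s)\delta\ge2\delta$. In both cases she earns at most $1-2\delta$ under $\theta_s$, whereas the contract $\delta$ earns $1-\delta$. Lemma~\ref{lem:blocks} with $\gamma=\delta/2$ gives $\mathbb E[\Reg]\ge\sqrt n/16>T^{1/4}/32$.
\end{proof}

\end{document}
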